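\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Contact Betti numbers and arc spaces]{Contact Betti numbers of log terminal singularities, arc spaces and crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu, Macarini and Moreira proved that the contact Betti numbers of a $\QQ$-Gorenstein toric contact manifold are partial sums of the Ehrhart $\delta$-vector of its toric diagram. We remove the toric hypothesis. For the link of an isolated log terminal singularity we show that
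\begin{itemize}
\item if the singularity is quasi-homogeneous, the formula holds for every Reeb vector, with Batyrev's stringy $E$-function in place of the $\delta$-vector;
\item without quasi-homogeneity, this stringy formula can fail;
\item if the singularity is resolved by a crepant blow-up, then the resolution has vanishing symplectic cohomology, and the formula holds for its positive equivariant symplectic cohomology, with the Betti numbers of the exceptional fibre in place of the $\delta$-vector. No symmetry is needed here.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Links of isolated log terminal singularities form a large class of contact manifolds with torsion first Chern class. It contains the $\QQ$-Gorenstein toric contact manifolds, the Brieskorn manifolds with $\sum 1/a_i>1$ and all Sasaki--Einstein manifolds (cf.~\cite{CS}). The singularities in these examples are of the following kind.

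A \emph{Fano cone} with \emph{Reeb vector} $\nu=(w_1,\dots,w_N)\in\RR_{>0}^N$ is a normal $\QQ$-Gorenstein log terminal affine variety $X\subset\CC^N$, of dimension $n+1\geq2$, which is smooth away from the origin $o$ and invariant under
\[
\varphi_s(x)=(e^{2\pi i w_1s}x_1,\dots,e^{2\pi i w_Ns}x_N).
\]
On the link $M^{2n+1}=X\cap S^{2N-1}$ this is the Reeb flow of a contact form $\alpha_\nu$. Its closed orbits, iterates included, come in connected Morse--Bott families. Each family $\Gamma$ has an orbit space $Z_\Gamma$, which is a projective orbifold, and a rational Robbin--Salamon index $\mu_{\rm RS}(\Gamma)$. As in \cite{Bo}, its degree is
\[
\deg\Gamma=\mu_{\rm RS}(\Gamma)-\dim_\CC Z_\Gamma+n-2 .
\]

\begin{definition}
The \emph{contact Betti numbers} of $(X,\nu)$ are
\[
cb_j(X,\nu)=\sum_\Gamma\dim H_{j-\deg\Gamma}(Z_\Gamma;\QQ),\qquad j\in\QQ .
\]
\end{definition}

If $\alpha_\nu$ is non-degenerate, this is the number of closed orbits of contact homology degree $j$, which is the definition used in \cite{AMM}. The closest earlier results are the following.
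\begin{itemize}
\item Let $X_D$ be the toric cone of a toric diagram $D$ of order $m$, with Ehrhart $\delta$-vector $(\delta_k(D))$. Abreu, Macarini and Moreira \cite[Theorem 1.2]{AMM} proved that, for non-degenerate $\nu$,
\begin{equation}\label{eq:AMM}
cb_{2k}(X_D,\nu)-cb_{2(k-1)}(X_D,\nu)=\delta_{m(n-k)}(D).
\end{equation}
\item Li and Zhou \cite{LZ1,LZ2} computed indices of closed orbits for Fano cones and related the smallest one to the minimal log discrepancy, in line with McLean's theorem \cite{M16}.
\item For periodic Reeb flows, Gathercole--Simeonov \cite{GS} and Xie \cite{Xie} computed equivariant symplectic cohomology and linearized contact homology from the cohomology of the quotient, under conditions on its Betti numbers.
\end{itemize}

A general Fano cone has no polytope. We use instead the local stringy $E$-function $E_\st(X,o;u,v)$ of Batyrev, recalled in section~\ref{sec:arcs}, which depends only on the singularity. Put $q=uv$. Substituting $u=v=-z$ and $q^a=z^{2a}$, and expanding in decreasing powers of $z$, defines integers $b_j^\st$ by
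\[
E_\st(X,o;-z,-z)=\sum_{j\in\QQ}b^\st_j(X,o)\,z^j .
\]
Our first main result determines all contact Betti numbers of all Fano cones.

\begin{theorem}\label{thm:cone}
For every Fano cone $X$ and every Reeb vector $\nu$,
\begin{equation}\label{eq:main}
cb_j(X,\nu)-cb_{j-2}(X,\nu)=b^\st_{2n-j}(X,o),\qquad j\in\QQ .
\end{equation}
More precisely, if $E(Z_\Gamma;u,v)$ denotes the Hodge--Deligne polynomial of $Z_\Gamma$, then
\begin{equation}\label{eq:hodge}
(1-q)\sum_\Gamma E(Z_\Gamma;u,v)\,q^{\deg\Gamma/2}=q^nE_\st(X,o;u^{-1},v^{-1}).
\end{equation}
\end{theorem}

\noindent For toric cones $b^\st_{2k}=\delta_{mk}(D)$, so \eqref{eq:AMM} is a special case. Since $cb_j=0$ for $j\ll0$, the theorem shows that the contact Betti numbers do not depend on $\nu$, and we denote them by $cb_j(X)$.

In \cite{AMM} the rational points of $D$ are distributed among the closed orbits by a star subdivision. Here we distribute the formal arcs through $o$. Every such arc has a leading term with respect to $\nu$, and this leading term lies on a closed orbit of $\varphi$. We show that the motivic volume of the arcs attached to $\Gamma$ is determined by $Z_\Gamma$ and $\deg\Gamma$.

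Suppose that $\varphi$ is an effective action of $S^1=\RR/\ZZ$. As in \cite{AMM}, write the Chen--Ruan cohomology of $B=M/S^1$ as $\bigoplus_{0<T\leq1}F_T^*(B)$, where $F_T^*$ comes from the fixed points of $\varphi_{-T}$. Let $A$ be the weight of the canonical form (cf.~Lemma~\ref{lem:A}).

\begin{corollary}\label{cor:base}
For every such quotient $B$,
\[
cb_j(X)=\sum_{k\geq0}\ \sum_{0<T\leq1}\dim F_T^{\,j+2-2A(T+k)}(B).
\]
\end{corollary}

\noindent The Gorenstein toric case is \cite[Theorem 1.7]{AMM}, and the $\QQ$-Gorenstein toric case was left open in \cite[Remark 1.8]{AMM}.

\begin{remark}
Our treatment of arcs is modelled on that of Denef and Loeser \cite{DL} for quotient singularities. For rational weights one could instead apply Yasuda's theory \cite{Ya} to an orbifold line bundle over $B$. Non-degenerate flows require irrational weights, and our argument treats all weights at once.
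\end{remark}

The right hand side of \eqref{eq:main} makes sense for every isolated log terminal singularity, and one would like the formula to hold in that generality. It does not, however the left hand side is defined.

\begin{proposition}\label{prop:fail}
There is an isolated Gorenstein log terminal singularity of dimension $4$ for which no non-negative numbers $cb_j$, vanishing for $j\ll0$, satisfy \eqref{eq:main}.
\end{proposition}

This example has a crepant resolution, and our second main result gives the correct formula in that situation. By a \emph{crepant blow-up} of a normal isolated singularity $(X,o)$ we mean the blow-up $Y\to X$ of an ideal whose zero set is $\{o\}$, such that $Y$ is smooth and $K_Y$ is trivial. If $X$ is $\QQ$-factorial, for instance a quotient singularity or a complete intersection of dimension at least $4$, every projective crepant resolution is of this form.

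A neighbourhood $W\subset Y$ of the exceptional fibre $\Ee$, with the Fubini--Study form, is a strong filling of the link (cf.~subsection~\ref{ss:structure}). Let $cb_j(W)$ be the rank of its positive $S^1$-equivariant symplectic cohomology in contact homology degree $j$, over a Novikov field of characteristic zero. In the notation of \cite{MR}, $cb_j(W)=\dim ESH_+^{2n-1-j}(W)$.

\begin{theorem}\label{thm:crepant}
For every crepant blow-up of a normal isolated singularity of dimension $n+1\geq 2$, we have $SH^*(W)=0$ and
\[
cb_j(W)=\sum_{k\geq0}\dim H^{2n-j+2k}(\Ee;\QQ).
\]
In particular, $cb_j(W)-cb_{j-2}(W)=b_{2n-j}(\Ee)$.
\end{theorem}

\begin{corollary}\label{cor:morse}
In this situation, every non-degenerate contact form on the link has at least $\sum_{k\geq0}b_{2n-j+2k}(\Ee)$ closed Reeb orbits of degree $j$. Equality holds if the degrees of all its closed orbits have the same parity.
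\end{corollary}

\noindent For a toric resolution $b_{2k}(\Ee)=\delta_k(D)$ by \cite{BD}, and we obtain \eqref{eq:AMM} again.

\begin{remark}
The vanishing of $SH^*(W)$ was known for simple surface singularities \cite{R10}, isolated quotient singularities \cite{MR}, toric singularities \cite[section 6.3]{AMM} and resolutions with a contracting $\CC^*$-action \cite{RZ}. These proofs all use a Hamiltonian circle or torus action. We follow instead the strategy of McLean's work on closed Calabi--Yau manifolds \cite{M20}, which combines index bounded hypersurfaces with the stable displaceability of subvarieties. Proposition~\ref{prop:positive} and Lemma~\ref{lem:loop} play these two roles, and we prove both directly.
\end{remark}

\begin{remark}
Like \eqref{eq:AMM}, Theorem~\ref{thm:cone} is a statement about closed orbits. It uses no contact homology, and we do not claim that $cb_j(X)$ depends only on the contact structure. Theorem~\ref{thm:crepant} does not cover small resolutions or orbifold resolutions.
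\end{remark}

\subsection{Example}

The link of the quadric $X=\{x_0^2+x_1x_2+x_3x_4=0\}$ is the unit cosphere bundle of $S^4$, and $X$ is not toric. Here $n=3$, and blowing up the origin gives
\[
E_\st(X,o)=(1+q+q^2+q^3)\,\frac{q-1}{q^3-1}.
\]
By Theorem~\ref{thm:cone}, $\sum_k cb_{2k}(X)q^k=q^2(1+q+q^2+q^3)/(1-q^3)$, that is,
\[
\begin{array}{|c|c|c|c|c|c|c|c|c}\hline
j & 4&6&8&10&12&14&16&\cdots\\ \hline
cb_j(X)&1&1&1&2&1&1&2&\cdots\\ \hline
\end{array}
\]
To compare this with an actual flow, take $\nu=(1,1+a,1-a,1+b,1-b)$, with $0<b<a<1$ and $1,a,b$ rationally independent. There are four simple closed orbits, on the axes $x_1,\dots,x_4$. For fixed $k$ and small $a$, Proposition~\ref{prop:index} shows that their $k$-th iterates have degrees $6k-2$, $6k+4$, $6k$ and $6k+2$, in agreement with the table. Unlike in the toric case, the sequence is not monotone.

\section{Arc space geometry}\label{sec:arcs}

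In this section $(X,o)$ is an isolated log terminal singularity of dimension $n+1$, and $\Omega$ is a generator of $mK_X$ for some $m\geq1$.

\subsection{Stringy $E$-function}

The Hodge--Deligne polynomial $E(V)=E(V;u,v)$ of a variety is additive under stratifications and multiplicative, and $E(\CC)=q$. A connected projective orbifold $Z$ has pure cohomology satisfying Poincar\'e duality, so that
\begin{equation}\label{eq:pure}
E(Z;-z,-z)=\sum_j b_j(Z)z^j,\qquad E(Z;u^{-1},v^{-1})=q^{-\dim Z}E(Z;u,v).
\end{equation}

Take a resolution which is an isomorphism over $X\setminus\{o\}$ and whose fibre over $o$ is a simple normal crossing divisor $\bigcup\Ee_i$. Let $a_i>0$ be the log discrepancies, so that $\Omega$ has order $m(a_i-1)$ along $\Ee_i$. Let $\Ee_I^\circ$ be the set of points which lie on $\Ee_i$ exactly for $i\in I$. Following Batyrev \cite{Ba}, put
\[
E_\st(X,o;u,v)=\sum_{I\neq\emptyset}E(\Ee_I^\circ)\prod_{i\in I}\frac{q-1}{q^{a_i}-1}.
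\]
This is independent of the resolution, and equals $E(\Ee)$ if $X$ has a crepant resolution with exceptional fibre $\Ee$.

For a toric cone, apply \cite[Theorem 4.3]{Ba} to $X_D$ and to $X_D\setminus\{o\}$, and subtract. With Ehrhart reciprocity this gives
\[
E_\st(X_D,o)=(q-1)^{n+1}\sum_{t\geq1}\#\big(\inte(tD)\cap\ZZ^n\big)\,q^{-t/m}=\sum_k\delta_k(D)\,q^{k/m}.
\]
Hence $b^\st_{2k}=\delta_{mk}(D)$, as stated in the introduction.

\subsection{Gorenstein measure}

An arc is a $\CC[[t]]$-point of $X$. (As usual, extensions of the residue field are allowed; they change nothing below.) The \emph{Gorenstein measure} of a set of arcs is the motivic integral of $q^{-\ord\Omega/m}$ over it. We denote its Hodge--Deligne realization by $\mu$. It takes values in series in $q^{-1/m}$, and is normalized so that the arcs centred at a smooth point have measure $1$.

We need the following facts. Both formulas are instances of the change of variables theorem; see \cite[Theorem 1.16 and section 3]{DL}, \cite[Theorem 3.2]{Lo} and \cite{CNS}.

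\begin{theorem}\label{thm:motivic}
\leavevmode
\begin{enumerate}
\item The measure $\mu$ is countably additive, the constant arc at $o$ has measure zero, and the set of arcs centred at $o$ has measure $E_\st(X,o)$.
\item Let $\Uu$ be smooth of relative dimension $n+1$ over the $t$-line, with fibre $\Uu_0$ over $t=0$. Let $\Psi:\Uu\to \CC\times X$ be a morphism over the $t$-line which, over $t\neq0$, is an open embedding into $\CC^*\times(X\setminus\{o\})$. Suppose that $t^{-m\ell}\Psi^*\Omega$ generates the $m$-th power of the relative canonical bundle of $\Uu$. Then, for every locally closed $C\subset\Uu_0$, the images of the formal sections of $\Uu$ through $C$ form a set of measure $E(C)q^{-\ell}$.
\end{enumerate}
\end{theorem}

\section{Conley--Zehnder index}\label{sec:index}

Let $X$ be a Fano cone with Reeb vector $\nu$. We give $x_i$ the weight $w_i$, and ``homogeneous'' refers to these real weights. The flow $\varphi_s$ is defined for complex $s$, and $\varphi_{is}$ strictly decreases the norm for $s>0$. In particular $X$ is transverse to the unit sphere.

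Let $\lambda$ be the standard Liouville form of $\CC^N$, let $\xi=\ker\lambda|_M$, and let $R_\nu$ generate $\varphi$. The contact form $\alpha_\nu=\lambda/(\pi\sum w_i|x_i|^2)$ is invariant and satisfies $\alpha_\nu(R_\nu)=1$. Hence $R_\nu$ is its Reeb vector field.

\begin{lemma}\label{lem:A}
If $mK_X$ is Cartier, it has a global generator $\Omega$ with $\varphi_s^*\Omega=e^{2\pi i mAs}\Omega$, where $A>0$.
\end{lemma}

\begin{proof}
The sections of $mK_X$ form a graded module which is free of rank one at $o$. By the graded Nakayama lemma it has a homogeneous generator. Since $X$ is log terminal, its intersection with the unit ball has finite volume for $|\Omega|^{2/m}$. For $s>0$ the map $\varphi_{is}$ sends this set strictly inside itself and multiplies its volume by $e^{-4\pi As}$. Therefore $A>0$.
\end{proof}

A family of closed orbits is a pair $\Gamma=(T,V)$, where $T>0$ and $V$ is a connected component of the fixed set of $\varphi_T$ in $X\setminus\{o\}$. Since $\varphi_T$ is an isometry, $V$ is smooth and the family is Morse--Bott. The group $\CC^*=\CC/T\ZZ$ acts on $V$ with positive weights, and
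\[
Z_\Gamma=(V\cap M)/S^1=V/\CC^*
\]
is a projective orbifold. Stratifying $V$ by stabilizers gives $E(V)=(q-1)E(Z_\Gamma)$. Only finitely many families have period below a given bound.

Rational indices are defined using $\Omega$, as in \cite{M16,AMM}. Given a unitary frame $e_1,\dots,e_n$ of $\xi$ along a closed orbit, one takes the index in that frame and adds $2/m$ times the winding number of $\Omega(R_\nu,e_1,\dots,e_n)$.

For $x\in V$, write the eigenvalues of $d\varphi_T$ on $T_xX$ as $e^{-2\pi i\theta_k}$, with $0\leq\theta_k<1$. They do not depend on $x$. Put
\[
\iota(\Gamma)=\sum_k\theta_k,\qquad \ell(\Gamma)=AT+\iota(\Gamma).
\]
For versions of the next formula, see \cite{AMM,LZ1,GS}.

\begin{proposition}\label{prop:index}
We have $\ell(\Gamma)\in\frac1m\ZZ$ and $\deg\Gamma=2\ell(\Gamma)-2$.
\end{proposition}

\begin{proof}
Let $r=\dim_\CC Z_\Gamma$ and $x\in V\cap M$. The splitting $T_xX=\CC R_\nu\oplus\xi_x$ is preserved by $d\varphi_T$, which fixes $R_\nu$. Choose a unitary eigenbasis $e_1,\dots,e_n$ of $\xi_x$. Then
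\[
e_k(s)=e^{2\pi i\theta_ks/T}d\varphi_s(e_k)
\]
is a $T$-periodic frame. In it the linearized flow is $\mathrm{diag}(e^{-2\pi i\theta_ks/T})$. Exactly $n-r$ of the $\theta_k$ are non-zero, so this path has Robbin--Salamon index $-(n-r)$. By Lemma~\ref{lem:A}, the winding number of $\Omega$ on the frame is $m\ell(\Gamma)$. Hence $\mu_{\rm RS}(\Gamma)=2\ell(\Gamma)-n+r$.
\end{proof}

In particular $\deg\Gamma\geq2AT-2$. So the numbers $cb_j(X,\nu)$ are finite and vanish for $j\leq-2$.

\section{Contact Betti numbers from arc spaces}

We now prove Theorem~\ref{thm:cone}, starting with some notation. Given $T>0$, put
\[
k_i=\lceil Tw_i\rceil,\qquad\epsilon_i=k_i-Tw_i\in[0,1).
\]
The fixed space $\Pi\subset\CC^N$ of $\varphi_T$ is spanned by the axes with $\epsilon_i=0$. Let $p:\CC^N\to\Pi$ be the coordinate projection. For a homogeneous polynomial $f$ of weight $w$, put $k(f)=\lceil Tw\rceil$, $\epsilon(f)=k(f)-Tw$ and
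\[
\tilde f(t,y)=t^{-k(f)}f(t^{k_1}y_1,\dots,t^{k_N}y_N).
\]
A monomial $y^b$ of $f$ appears in $\tilde f$ with the factor $t^{\sum b_i\epsilon_i-\epsilon(f)}$. This exponent is an integer greater than $-1$. Hence $\tilde f$ is a polynomial, and the following holds.
\begin{itemize}
\item[(a)] If $\epsilon(f)=0$, then $\tilde f(0,y)=f(p(y))$.
\item[(b)] If $\epsilon(f)>0$, then $f$ vanishes on $\Pi$ and
\[
\tilde f(0,y)=\sum_{\epsilon_i=\epsilon(f)}\partial_if(p(y))\,y_i+\big(\text{a polynomial in the $y_i$ with $\epsilon_i<\epsilon(f)$}\big).
\]
\end{itemize}

Let $\gamma$ be a non-constant arc of $X$ centred at $o$. Its \emph{period} is
\[
T=\min_i\frac{\ord\gamma_i}{w_i}.
\]
With this $T$ we can write $\gamma_i=t^{k_i}y_i(t)$, where the $y_i$ are power series. The \emph{leading term} of $\gamma$ is $p(y(0))$, a non-zero point of $\Pi$. It lies in $X$, by (a) and (b) applied to the homogeneous equations of $X$. Thus the non-constant arcs centred at $o$ are partitioned into the sets
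\[
S_\Gamma=\{\text{arcs with period $T$ and leading term in $V$}\},\qquad\Gamma=(T,V).
\]

\begin{lemma}\label{lem:measure}
Let $r=\dim_\CC Z_\Gamma$. Then $\mu(S_\Gamma)=E(V)\,q^{\,n-r-\ell(\Gamma)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: local equations.} Fix $x\in V$ and put $c=N-n-1$. Since $X$ is smooth at $x$, there are homogeneous $f_1,\dots,f_c$ in its ideal and a set $J$ of $c$ indices such that
\[
\Delta=\det(\partial_jf_a)_{1\leq a\leq c,\ j\in J}
\]
does not vanish at $x$. The components of $\{f_1=\dots=f_c=0\}$ other than $X$ are invariant and miss $x$. So there is a homogeneous multiple $h$ of $\Delta$, of positive weight and with $h(x)\neq0$, such that
\[
X_h:=X\cap\{h\neq0\}=\{f_1=\dots=f_c=0,\ h\neq0\}\quad\text{and}\quad V_h:=X_h\cap\Pi\subset V .
\]
By (b), $\epsilon(h)=\epsilon(\Delta)=0$. The $x_i$ with $i\notin J$ are \'etale coordinates on $X_h$. Hence the numbers $\epsilon_i$ with $i\notin J$ are the $\theta_k$ of section~\ref{sec:index}. Their sum is $\iota(\Gamma)$, and exactly $n-r$ of them are non-zero.

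\emph{Step 2: a smooth model.} Define
\[
\Uu=\{(t,y):\tilde f_1=\dots=\tilde f_c=0,\ \tilde h\neq0\},\qquad\Psi(t,y)=(t,t^{k_1}y_1,\dots,t^{k_N}y_N).
\]
Over $t\neq0$, the map $\Psi$ is an isomorphism onto $\CC^*\times X_h$. By (a) applied to $h$, it identifies the formal sections of $\Uu$ with the arcs of period $T$ whose leading term is in $V_h$.

By (b), $\partial_jf_a$ vanishes on $\Pi$ unless $\epsilon_j=\epsilon(f_a)$. So on $V_h$ the matrix $(\partial_jf_a)_{j\in J}$ is block diagonal, with one block for each value of $\epsilon$. Since $\Delta\neq0$ there, the blocks are square and invertible. In particular $\sum_a\epsilon(f_a)=\sum_{j\in J}\epsilon_j$, which gives $k(\Delta)=\sum_ak(f_a)-\sum_{j\in J}k_j$. The chain rule now yields
\[
\det\big(\partial\tilde f_a/\partial y_j\big)_{j\in J}=\tilde\Delta .
\]
This polynomial divides $\tilde h$, so it has no zeros on $\Uu$. Therefore $\Uu$ is smooth over the $t$-line, with relative \'etale coordinates $y_i$, $i\notin J$.

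\emph{Step 3: the special fibre.} At $t=0$, the condition $\tilde h\neq0$ and the equations with $\epsilon(f_a)=0$ say that $p(y)\in V_h$. Treat the other equations in increasing order of $\epsilon(f_a)$. By (b) and the invertibility of the blocks, they express the $y_j$ with $j\in J$ and $\epsilon_j>0$ as regular functions of the remaining coordinates. The $y_i$ with $i\notin J$ and $\epsilon_i>0$ stay free. Hence
\[
\Uu_0\cong V_h\times\CC^{n-r},
\]
and the first projection is the leading term.

\emph{Step 4: the order of $\Omega$.} On $X_h$ write $\Omega=g\,h^{-l}\big(\bigwedge_{i\notin J}dx_i\big)^{m}$, where $g$ is a homogeneous polynomial without zeros on $X_h$. Then $\epsilon(g)=0$ by (b), and $\tilde g$ has no zeros on $\Uu$ by (a). The weight of $gh^{-l}$ is $m(A-\sum_{i\notin J}w_i)$. It follows that $\Psi^*\Omega$ is the generator $\tilde g\,\tilde h^{-l}\big(\bigwedge_{i\notin J}dy_i\big)^m$ multiplied by $t$ to the power
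\[
mT\Big(A-\sum_{i\notin J}w_i\Big)+m\sum_{i\notin J}k_i=m\Big(AT+\sum_{i\notin J}\epsilon_i\Big)=m\,\ell(\Gamma).
\]

By Theorem~\ref{thm:motivic}(2), the arcs in $S_\Gamma$ with leading term in a locally closed set $C\subset V_h$ have measure $E(C)q^{n-r-\ell(\Gamma)}$. Finitely many sets $V_h$ cover $V$, so the lemma follows by additivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
By Theorem~\ref{thm:motivic}(1) and Lemma~\ref{lem:measure},
\[
E_\st(X,o;u,v)=(q-1)\sum_\Gamma E(Z_\Gamma)\,q^{\,n-\dim Z_\Gamma-\ell(\Gamma)} .
\]
The series converges because $\ell(\Gamma)\geq AT$. Inverting $u$ and $v$ and using \eqref{eq:pure}, we get
\[
q^nE_\st(X,o;u^{-1},v^{-1})=(1-q)\sum_\Gamma E(Z_\Gamma)\,q^{\ell(\Gamma)-1}.
\]
By Proposition~\ref{prop:index} this is \eqref{eq:hodge}. For $u=v=-z$ it reads $\sum_jb_j^\st z^{2n-j}=(1-z^2)\sum_jcb_jz^j$, which is \eqref{eq:main}.
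\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:base}]
By Theorem~\ref{thm:cone} we may compute $cb_j(X)$ with the given periodic flow. The orbit spaces of period $T+k$ are the sectors of $B$ belonging to $\varphi_{-T}$, and their degree shifting numbers are the $\iota(\Gamma)$. The formula now follows from Proposition~\ref{prop:index}.
\end{proof}

\section{Resolutions of the singularity}

In this section $Y\to X$ is a crepant blow-up with exceptional fibre $\Ee$, the form $\Omega$ is a holomorphic volume form on $Y$, and $d=n+1$. We use the conventions $d^cf=-df\circ J$ and $\omega(X_H,\cdot)=-dH$.

\subsection{Symplectic structure on $Y$}\label{ss:structure}

Let $g_i$ be generators of the ideal that is blown up, and let $x_j$ be ambient coordinates centred at $o$. The functions $g_i$ and $x_jg_i$ embed $Y$ in a projective space. Put
\[
\phi=\log\Big(\sum|g_i|^2+\sum|x_jg_i|^2\Big).
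\]
Then $dd^c\phi$ extends over $\Ee$ as the Fubini--Study form $\omega$, whose periods lie in $4\pi\ZZ$.

By further blow-ups over $o$, choose a smooth $Y'\to Y$ on which the maximal ideal of $o$ is locally principal and the fibre over $o$ is a simple normal crossing divisor $\Ee'=\bigcup\Ee_i$. Then $Y'$ is also the blow-up of an ideal with zero set $\{o\}$, so it has a potential $\phi'$ and a K\"ahler form $\omega'$ of the same kind. We identify $Y'\setminus\Ee'$ and $Y\setminus\Ee$ with $X\setminus\{o\}$.

Take coordinates centred at a point of $\Ee'$ in which $\Ee'=\{z_1\cdots z_k=0\}$. The associated \emph{root chart} has coordinates $\zeta$, with $z_i=\zeta_i^2$ for $i\leq k$ and $z_i=\zeta_i$ for $i>k$.

\begin{definition}
A function $\psi$ on a punctured neighbourhood of $o$ has \emph{logarithmic poles} if every point of $\Ee'$ is the centre of a root chart in which
\[
\psi=\sum_{i\leq k}b_i\log|\zeta_i|^2+\sigma,\qquad b_i>0,\quad\sigma\text{ smooth}.
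\]
It is \emph{admissible} if, moreover, each $\sigma$ is strictly plurisubharmonic.
\end{definition}

Given finitely many functions with logarithmic poles, there is a punctured neighbourhood of $o$ in which no convex combination of them has a critical point. Indeed, $\zeta_1\partial\psi/\partial\zeta_1$ has positive real part near the centre of each chart, and $\Ee'$ is compact.

The functions $\phi$ and $\log|x|^2$ have logarithmic poles. For $c\ll0$ we put
\[
W=\Ee\cup\{\phi\leq c\}.
\]
The Liouville vector field of $d^c\phi$ is the gradient of $\phi$, so $W$ is a strong filling of its boundary. Gray's theorem, applied to the level sets of $(1-t)\phi+t\log|x|^2$, identifies this boundary with the link. Since $\phi$ has no critical points in $W\setminus\Ee$, we have $H^*(W)=H^*(\Ee)$.

\begin{lemma}\label{lem:admissible}
Admissible functions exist.
\end{lemma}

\begin{proof}
Let $s_i$ be the canonical section of $\mathcal O(\Ee_i)$, choose Hermitian norms, and put $\psi=\phi'+\varepsilon\sum_i\|s_i\|$. Away from $\Ee_j$ we have
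\[
dd^c\|s_j\|\geq\|s_j\|\,dd^c\log\|s_j\|\geq-C\omega'
\]
for a constant $C$. So if $\varepsilon>0$ is small, then at every $y\in\Ee'$ the form $\omega'+\varepsilon\sum_{y\notin\Ee_j}dd^c\|s_j\|$ is positive. At the centre of a root chart at $y$, its pull-back is semi-positive, with kernel spanned by the first $k$ axes. Each remaining term $\varepsilon\|s_i\|$ is $|\zeta_i|^2$ times a smooth positive function, and contributes a positive multiple of $dd^c|\zeta_i|^2$ at the centre. Hence $dd^c\sigma$ is positive near the centre.
\end{proof}

\subsection{Index positive neighbourhoods}

Let $\Phi^t$ be the flow of an autonomous Hamiltonian, for a K\"ahler form on an open part of $Y$. The complex linear part $P$ of $d\Phi^t_x$ is invertible. Define the \emph{rotation function}
\[
\rho(x,t)=\frac1{2\pi}\arg\frac{P^*\Omega_{\Phi^t(x)}}{\Omega_x},
\]
continuous in $t$ and with $\rho(x,0)=0$. It satisfies
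\begin{equation}\label{eq:quasi}
|\rho(x,t+t')-\rho(x,t)-\rho(\Phi^t(x),t')|\leq d/4 .
\end{equation}
Indeed, if $P_i+Q_i$ are symplectic maps, split into linear and antilinear parts, then the linear part of their product is $P_1(1+P_1^{-1}Q_1Q_2P_2^{-1})P_2$, and both $P_1^{-1}Q_1$ and $Q_2P_2^{-1}$ have norm less than $1$. A closed orbit of period $\tau$ through $x$ has mean index $2\tau\lim_{t\to\infty}\rho(x,t)/t$.

\begin{lemma}\label{lem:rotation}
Let $\psi$ be admissible, and consider its Hamiltonian flow for the form $dd^c\psi$. For every $x$ sufficiently close to $o$ there is $\tau>0$ with $\rho(x,\tau)>d$.
\end{lemma}

\begin{proof}
Otherwise there are points $x_l$ with $\rho(x_l,t)\leq d$ for all $t>0$, converging to a point of $\Ee'$. Lift them to points $\zeta^l\to0$ in a root chart, and put $r_l=\min_{i\leq k}|\zeta^l_i|$. After passing to a subsequence, there is a non-empty set $I\subset\{1,\dots,k\}$ such that $\zeta_i^l/r_l\to\eta_i\neq0$ for $i\in I$, and $|\zeta_i^l|/r_l\to\infty$ for the other $i\leq k$.

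Use the coordinates $y=(\zeta-\zeta^l)/r_l$, and write $\hat y_i=y_i+\eta_i$ for $i\in I$. In the root chart, $\Omega$ is a unit times $\prod_{i\leq k}\zeta_i^{2a_i-1}d\zeta$. So, for suitable constants $C_l\in\CC^*$,
\[
r_l^{-2}dd^c\psi\to\omega_0,\qquad\psi-\psi(x_l)\to\sum_{i\in I}b_i\log|\hat y_i/\eta_i|^2,\qquad C_l\,\Omega\to\prod_{i\in I}\hat y_i^{\,2a_i-1}\,dy .
\]
Here $\omega_0$ is the constant form $dd^c\sigma(0)$, and the convergence is in $C^\infty_{\rm loc}$ away from the hyperplanes $\hat y_i=0$.

The function $\sigma$ is invariant under $\zeta_i\mapsto-\zeta_i$ for each $i\leq k$. Hence each of the first $k$ axes is $\omega_0$-orthogonal to all the other axes. The limit flow is therefore
\[
\hat y_i\mapsto e^{\sqrt{-1}\,c_it/|\hat y_i|^2}\,\hat y_i\quad(i\in I),
\]
with constants $c_i>0$, and it fixes the other coordinates. Put $\beta_i=c_i/|\eta_i|^2$. At $y=0$, the complex linear part of its derivative has determinant $\prod_{i\in I}e^{\sqrt{-1}\beta_it}(1-\sqrt{-1}\beta_it)$. So the limit rotation function is
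\[
\rho(0,t)=\frac{t}{\pi}\sum_{i\in I}a_i\beta_i+O(1).
\]
As $a_i>0$, this exceeds $d$ at some time $t>0$. Then $\rho(x_l,r_l^2t)>d$ for large $l$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $U\subset\inte W$ be an open neighbourhood of $\Ee$. There are a diffeomorphism $\Theta$ compactly supported in $U$ and a compact domain $K\subset U$ with the following properties.
\begin{enumerate}
\item The Liouville form near $\partial W$ extends to a primitive of $\Theta^*\omega$ outside $\inte K$. Its Liouville flow identifies the completion of $(W,\Theta^*\omega)$ with
\[
K\cup\big([1,\infty)\times\partial K,\ d(r\alpha)\big).
\]
\item The contact form $\alpha$ is non-degenerate, and there is $\varepsilon>0$ such that every closed Reeb orbit of period $T$ has $\mu_{\rm CZ}\geq\varepsilon T-n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi$ be admissible. Let $\chi$ be a cut-off function, equal to $1$ near $\Ee$ and compactly supported in the part of $U$ where $\psi$ is plurisubharmonic. For small $\delta>0$ the function
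\[
\phi_\delta=\phi+\delta\chi\psi
\]
is strictly plurisubharmonic and has no critical points on $W\setminus\Ee$. Near $\Ee$ this holds for all $\delta$ by subsection~\ref{ss:structure}, and elsewhere $\phi_\delta$ is $C^2$-close to $\phi$. Moreover $\phi_\delta$ is admissible. Choose $R$ so large that $K=\Ee\cup\{\phi_\delta\leq-R\}$ lies in the interior of $\{\chi=1\}$, and Lemma~\ref{lem:rotation} applies to $\phi_\delta$ at every point of $\partial K$.

Choose a smooth convex non-decreasing function $\kappa$, constant near $-\infty$, such that $\kappa(\psi)=\psi$ outside a compact subset of $\inte K$. Then $\chi\kappa(\psi)$ is smooth on $W$. The form
\[
\tilde\omega=\omega+\delta\,dd^c\big(\chi\kappa(\psi)\big)
\]
is at least $\omega$ on $K$, and equals $dd^c\phi_\delta$ near $W\setminus\inte K$. So it is K\"ahler, and Moser's argument gives $\Theta$ with $\Theta^*\omega=\tilde\omega$. The primitive $d^c\phi_\delta$ satisfies (1), since its Liouville vector field is the nowhere vanishing gradient of $\phi_\delta$.

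By compactness, there is a finite set of times such that each $x\in\partial K$ has $\rho(x,\tau)>d$ for one of them. This persists when $\partial K$ is replaced by the level set of a $C^\infty$-close Hamiltonian, and so does (1). After such a perturbation $\alpha$ is non-degenerate.

Cut a trajectory on $\partial K$ into segments of these lengths. By \eqref{eq:quasi}, each segment increases $\rho$ by at least $3d/4$. Since Hamiltonian time and Reeb time are comparable, a closed orbit of Reeb period $T$ has mean index at least $\varepsilon T$, for a fixed $\varepsilon>0$. The linearized flow preserves the Hamiltonian vector field and the tangent space of $\partial K$, and induces the linearized Reeb flow on their quotient. So this is also the mean index of the Reeb orbit, which differs from $\mu_{\rm CZ}$ by at most $n$.
\end{proof}

\subsection{Hamiltonian loops}

Call $L\in C_c^\infty(S^1\times\inte W)$ a \emph{null Hamiltonian} if it can be joined to $0$ by a smooth family of Hamiltonians, supported in a common compact set, all of which generate loops. If $G$ and $L$ are null and $G$ generates $\Phi^t$, then so are the iterates $L^{(k)}_t=kL_{kt}$ and the composition $(G\#L)_t=G_t+L_t\circ(\Phi^t)^{-1}$. The commutators in the next proof are similar to those used in \cite{EKP}.

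\begin{lemma}\label{lem:loop}
For every compact analytic subset $S\subset\inte W$ of positive codimension, there is a null Hamiltonian which is negative on $S^1\times S$.
\end{lemma}

\begin{proof}
We begin with a local construction. Near a regular point, $S$ is a symplectic submanifold of positive codimension. So that point is the centre of a Darboux ball $B\subset\CC^d$ with $S\cap B\subset\{z_1=0\}$. Let $B'$ be the concentric closed ball of half the radius. Let $R_t$ be the rotation of $B$ generated by $Q=\pi|z_1|^2$. Let $\tau_s$ be a Hamiltonian flow, compactly supported in $B$, which on $B'$ is the translation $z_1\mapsto z_1+s$ for small $s$.

The loop $\Phi^t=R_t\tau_s^{-1}R_{-t}\tau_s$ is compactly supported in $B$, and contracts to the identity as $s\to0$. It is generated by the null Hamiltonian
\[
G_t=Q-Q\circ\tau_s\circ R_{-t}.
\]
On $\{z_1=0\}$ we have $G_t=-Q\circ\tau_s$. Hence $G\leq0$ on $S$, and $G=-\pi s^2$ on $S\cap B'$.

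Suppose that a null Hamiltonian $L$ is negative on a compact set $C\subset S$ at all times. For small $s>0$ we have $L_t\circ(\Phi^{t'})^{-1}<0$ on $C$ for all $t$ and $t'$. If $k\pi s^2>\max L$, then
\[
(G^{(k)}\#L)_t=kG_{kt}+L_t\circ(\Phi^{kt})^{-1}
\]
is negative on $C\cup(S\cap B')$.

We now argue by induction on $\dim S$, the empty set being trivial. There is a null Hamiltonian which is negative on the singular locus of $S$, hence on a compact neighbourhood $C$ of it in $S$. Finitely many balls $B'$ cover the closure of $S\setminus C$, and we apply the previous paragraph to them one at a time.
\end{proof}

\subsection{Symplectic cohomology of $W$}

We use Floer theory for convex symplectic manifolds with $c_1=0$, as in \cite{R10,R14,MR}. In particular, $SH^*(W)$ is a unital ring, and it does not depend on the contact hypersurface used to parametrize the end of the completion.

\begin{proof}[Proof of Theorem~\ref{thm:crepant}]
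By Lemma~\ref{lem:loop} and iteration, there are a null Hamiltonian $L$ and an open neighbourhood $U$ of $\Ee$ with $L\leq-1$ on $S^1\times U$. Apply Proposition~\ref{prop:positive} to $U$, and replace $\omega$ and $L$ by their pull-backs under $\Theta$. Since $\Theta$ preserves $U$, we still have $L\leq-1$ on $U$. Choose $1<r_1<r_2$ with $K\cup\{r\leq r_2\}\subset U$.

Suppose that $SH^*(W)\neq0$. Consider non-degenerate Hamiltonians $H$ on the completion which equal $\lambda r+\mathrm{const}$ at infinity, where $\lambda>0$ is not a Reeb period. For each of them the unit $1_H\in HF^0(H)$ is non-zero. We use the complex of capped contractible orbits, over the Laurent series field of the group $4\pi\ZZ$. It is graded by $d-\mu_{\rm CZ}$ and filtered by the action
\[
\int\bar x^*\omega-\int_0^1H_t(x(t))\,dt .
\]
Let $c(H)$ be the infimum of the action levels of the cocycles representing $1_H$. It is finite, because the coboundaries form a closed subspace of a finite dimensional vector space over a complete field. This spectral invariant has the usual properties (cf.~\cite{Sch,Oh}).
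\begin{itemize}
\item[(i)] We have $c(H+a)=c(H)-a$ for $a\in\RR$, and $c(H')\leq c(H)$ if $H\leq H'$. The latter holds because monotone continuation maps preserve the unit and do not increase the action. So $c$ extends $C^0$-continuously to degenerate Hamiltonians.
\item[(ii)] Modulo $4\pi\ZZ$, the number $c(H)$ is the action of a $1$-periodic orbit. For non-degenerate $H$ the set of actions is discrete, and the general case follows by taking limits.
\end{itemize}

\emph{Step 1: iterating the loop does not change $c$.} Choose $r_0$ so that $K_0=K\cup\{r\leq r_0\}$ contains $W$. Let $h_0(r)$ vanish on $K_0$, be linear at infinity, and have positive derivative smaller than every Reeb period for $r>r_0$. Let $G$ be any null Hamiltonian. The $1$-periodic orbits of $G+h_0$ are those through the points of $K_0$. They form a connected family, which contains constant orbits of action zero. So all actions lie in $4\pi\ZZ$. Contracting $G$ to $0$ and using (i) and (ii), we get $c(G+h_0)=c(h_0)$. In particular
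\begin{equation}\label{eq:down}
c\big(L^{(k)}+h_0+k\big)=c(h_0)-k\qquad\text{for all }k\geq1 .
\end{equation}

\emph{Step 2: increasing the slope does not change $c$.} Fix $\lambda$, not a Reeb period, with $\varepsilon\lambda-n>d+2$. Fix a non-degenerate $H\geq0$ which is linear of slope $\lambda$ on a neighbourhood of $\{r\geq r_1\}$. Since $L^{(k)}+h_0+k\leq0$ on $U$, we can find Hamiltonians $H_k\geq H$ such that
\begin{equation}\label{eq:above}
H_k\geq L^{(k)}+h_0+k
\end{equation}
and $H_k=H$ on $K\cup\{r\leq r_1\}$. Indeed, take $H_k$ to be a convex function of $r$ on $[r_1,r_2]$, with sufficiently large value and slope at $r_2$, and linear afterwards. Then make the standard small time-dependent perturbation near its circles of orbits.

Each new orbit of $H_k$ comes from a Reeb orbit of period greater than $\lambda$, and their Conley--Zehnder indices differ by at most $1$. By Proposition~\ref{prop:positive}(2), the new orbits have degree less than $-1$.

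Use one almost complex structure on $K\cup\{r\leq r_1\}$, of contact type along $r=r_1$, and a monotone homotopy from $H$ to $H_k$ which is constant on this set. By the integrated maximum principle \cite[Lemma 7.2]{AS}, Floer and continuation trajectories with both asymptotes in this set remain in it. So in degrees $\geq-1$ the two filtered complexes coincide, and the continuation map is the identity. Hence $c(H_k)=c(H)$.

\emph{Step 3: conclusion.} By \eqref{eq:down} and \eqref{eq:above},
\[
c(H)=c(H_k)\leq c(h_0)-k\qquad\text{for all }k,
\]
which is impossible. Therefore $SH^*(W)=0$.

The equivariant group $ESH^*(W)$ then vanishes too, by the spectral sequence of the filtration by powers of the equivariant parameter. The long exact sequence for its positive part \cite[Appendices B and D]{MR} gives
\[
ESH_+^{*-1}(W)\cong\bigoplus_{k\geq0}H^{*+2k}(W),
\]
with Novikov coefficients. Taking $*=2n-j$ completes the proof.
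\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:morse}]
A multiple of the given contact form is induced on a hypersurface in the end of the completion. The associated spectral sequence \cite[Appendix E]{MR} converges to $ESH_+^*(W)$, and its first page has one generator for each good closed orbit. This gives the inequality. If all degrees have the same parity, then all orbits are good and all differentials vanish.
\end{proof}

\subsection{Example without a cone structure}

We finish by proving Proposition~\ref{prop:fail}. Let $S=\{f=0\}\subset\PP^4$ be a general quartic which is singular at four of the coordinate points. On the blow-up of $\PP^4$ at these points, the linear system of such quartics has no base points. By Bertini's theorem, $S$ has four nodes and no other singularities. Let $g$ be a quintic form which does not vanish at the nodes, and consider the germ at the origin of
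\[
X=\{f+g=0\}\subset\CC^5 .
\]
In the standard charts, the blow-up of $X$ at the origin has the equation $f(1,y)+s\,g(1,y)=0$. It is smooth along $s=0$, and it is crepant by adjunction. So $(X,o)$ is an isolated Gorenstein log terminal singularity with $n=3$. It has a crepant blow-up with $\Ee=S$, and $E_\st(X,o)=E(S)$.

Let $\tilde S\to S$ be the blow-up of the nodes, whose exceptional divisors $Q_1,\dots,Q_4$ are smooth quadric surfaces. A quartic threefold with at most eight nodes is $\QQ$-factorial \cite{Ch}, so $\tilde S$ has Picard rank $5$. Nodes are rational singularities, so $h^{0,p}(\tilde S)=0$ for $p>0$. Hence $b_1(\tilde S)=b_5(\tilde S)=0$ and $b_2(\tilde S)=b_4(\tilde S)=5$. Contracting each $Q_i$ subtracts $2q+q^2$ from the $E$-polynomial, and $\chi(S)=-56+4$. Therefore
\[
E_\st(X,o;-z,-z)=z^6+z^4+52z^3-3z^2+1 .
\]
Formula \eqref{eq:main} would give $cb_4=1+1-3=-1$. This proves Proposition~\ref{prop:fail}. \qed

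\medskip

Theorem~\ref{thm:crepant} gives the actual values. The Lefschetz theorem gives $b_0(S)=b_2(S)=1$ and $b_1(S)=0$. The restriction $H^4(\tilde S)\to\bigoplus H^4(Q_i)$ is onto, so $b_4(S)=b_6(S)=1$ and $b_5(S)=0$. Then $b_3(S)=56$, and we obtain
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c}\hline
j&0&1&2&3&4&5&6&7&8&\cdots\\ \hline
cb_j(W)&1&0&2&56&3&56&4&56&4&\cdots\\ \hline
\text{value given by \eqref{eq:main}}&1&0&2&52&-1&52&0&52&0&\cdots\\ \hline
\end{array}
\]
The rows differ because $H^3(S)$ has a four-dimensional part of weight $2$. The stringy $E$-function records a class by its weight, while the Reeb flow records it by its degree.

\end{document}
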